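\documentclass[a4paper,11pt]{article}

\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{lmodern,amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\def\ba{\mathbf{a}}\def\bb{\mathbf{b}}\def\be{\mathbf{e}}
\def\bm{\mathbf{m}}\def\bn{\mathbf{n}}\def\bo{\mathbf{o}}
\def\bp{\mathbf{p}}\def\bq{\mathbf{q}}\def\bu{\mathbf{u}}
\def\bv{\mathbf{v}}\def\bw{\mathbf{w}}\def\bx{\mathbf{x}}
\def\by{\mathbf{y}}\def\bz{\mathbf{z}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\eps}{\varepsilon}
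\DeclareMathOperator{\conv}{conv}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\aff}{aff}
\DeclareMathOperator{\relint}{relint}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\Ric}{Ric}
\DeclareMathOperator{\dv}{div}

\begin{document}

\title{Convexity of Illumination Bodies\\ in Non-Euclidean Geometries}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Assouline, Besau and Werner conjectured that illumination bodies in hyperbolic space are convex. We show that this is false in every dimension $n\geq3$, even for a typical convex body, and we find the sharp substitute: the convex hull of the $\delta$-illumination body lies in the $2\delta$-illumination body, and for no $n\geq 3$ can the factor $2$ be lowered.

We also determine all continuous weights whose illumination bodies are convex. In the plane they include the Busemann and Holmes--Thompson densities of every Hilbert geometry. In higher dimensions only projective images of Lebesgue measure occur. The same rigidity holds on Finsler manifolds. In particular, a Riemannian manifold of dimension at least three has locally convex illumination bodies if and only if it is flat.
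\end{abstract}

\section{Introduction and main results}

The $\delta$-illumination body of a convex body $K\subset\RR^n$ consists of the points $\bz$ for which the convex hull $[\bz,K]$ of $\bz$ and $K$ exceeds $K$ in volume by at most $\delta$. The construction is due to Werner \cite{Werner} and has two basic properties. It produces convex bodies, and the growth of their volume as $\delta\to0^+$ is measured by affine surface area.

The second property does not depend on Euclidean geometry. Following work on non-Euclidean floating bodies \cite{BLW,BW16,BW18}, it was proved for space forms and projective Finsler geometries by Assouline, Besau and Werner \cite{ABW}, and for Riemannian manifolds with a lower Ricci bound by Assouline, Sch\"utt and Werner \cite{ASW}.

Much less is known about the first property. In $\RR^n$ it holds because $\vol_n([\bz,K])$ is a convex function of $\bz$, a result of F\'ary and R\'edei \cite{FR}; see also \cite{RS}. The corresponding hyperbolic function is not convex \cite[Rem.~3.1]{Horvath}. Nevertheless, illumination bodies in the hyperbolic plane are convex \cite[Thm.~1.3]{ABW}, whereas on the two-dimensional sphere they need not be \cite[Thm.~4.4]{ABW}. It was conjectured in \cite[Conj.~1.4]{ABW} that convexity holds in hyperbolic space of every dimension.

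\medskip
Here we disprove this conjecture and replace it by an optimal inclusion. We then settle the convexity question for all projective geometries, and for all Finsler manifolds of dimension at least three. The results are stated in the next four subsections.

\subsection{Illumination bodies in hyperbolic space}

Let $\cK_0(\HH^n)$ be the space of compact, geodesically convex subsets of $\HH^n$ with interior points, equipped with the Hausdorff metric. We write $\vol_n^h$ for hyperbolic volume and $\conv$ for the geodesic convex hull.

\begin{definition}[\cite{ABW}]
The \emph{illumination body} of $K\in\cK_0(\HH^n)$ with parameter $\delta>0$ is
\[
 \cI^h_\delta(K)=\{\bz\in\HH^n:\vol_n^h([\bz,K]\setminus K)\leq\delta\}.
\]
\end{definition}

This set is compact for small $\delta$ and equals $\HH^n$ for large $\delta$, so the substance of the conjecture is convexity. Our first theorem measures exactly how far convexity can fail.

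\begin{theorem}\label{thm:two}
Let $n\geq2$. For all $K\in\cK_0(\HH^n)$ and $\delta>0$,
\[
 \conv\cI_\delta^h(K)\subset\cI^h_{2\delta}(K).
\]
If $n\geq3$ and $0<c<2$, then there is a polytope $P\in\cK_0(\HH^n)$ such that
\[
 \conv\cI_\delta^h(P)\not\subset\cI^h_{c\delta}(P)\qquad\text{for all sufficiently small }\delta>0.
\]
\end{theorem}

The case $c=1$ disproves the conjecture for every $n\geq3$. Counterexamples are in fact the rule.

\begin{theorem}\label{thm:typical}
Let $n\geq3$. For every $\delta_0>0$, the set of $K$ such that $\cI^h_\delta(K)$ is non-convex for some $\delta<\delta_0$ is open and dense in $\cK_0(\HH^n)$. Hence a typical convex body, in the sense of Baire category, has non-convex illumination bodies with arbitrarily small parameters.
\end{theorem}

In particular, there are smooth counterexamples of positive curvature arbitrarily close to any ball.

Convexity can be restored by taking convex hulls, and the volume derivative is not affected. Let
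\[
 \Omega^h(K)=\int_{\partial K}H^h_{n-1}(K,\bx)^{\frac1{n+1}}\,\vol^h_{\partial K}(\dd\bx)
\]
be the floating area of \cite{BW18}. Here $H^h_{n-1}$ is the generalized hyperbolic Gauss--Kronecker curvature and $\vol^h_{\partial K}$ is hyperbolic surface measure. Put $c_n=\frac12\bigl(n(n+1)/\vol_{n-1}(B_2^{n-1})\bigr)^{2/(n+1)}$.

\begin{theorem}\label{thm:derivative}
For $n\geq2$ and $K\in\cK_0(\HH^n)$,
\[
 \lim_{\delta\to0^+}\frac{\vol_n^h(\conv\cI_\delta^h(K))-\vol_n^h(K)}{\delta^{\frac2{n+1}}}=c_n\,\Omega^h(K).
\]
\end{theorem}

\subsection{Illumination bodies in Hilbert geometries}

A bounded open convex set $X\subset\RR^n$ carries the Hilbert metric, which is hyperbolic when $X$ is an ellipsoid. Once a notion of volume is chosen, illumination bodies are defined as above. The planar theorem of \cite{ABW} extends to all of these geometries, and its higher-dimensional analog holds in none of them.

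\begin{theorem}\label{thm:hilbert}
Let $X\subset\RR^n$ be bounded, open and convex.
\begin{enumerate}
\item[(i)] If $n=2$, then all illumination bodies with respect to the Busemann or the Holmes--Thompson volume are convex.
\item[(ii)] If $n\geq3$, then for each of these volumes there is a polytope whose $\delta$-illumination body is non-convex for all sufficiently small $\delta$.
\item[(iii)] For the Busemann volume and every $n\geq 2$, the convex hull of the $\delta$-illumination body lies in the $(n+1)\delta$-illumination body.
\end{enumerate}
\end{theorem}

\subsection{Illumination bodies on Riemannian and Finsler manifolds}

Let $M$ be a smooth, strongly convex Finsler manifold, not necessarily reversible, and let $\mu$ be a measure on $M$ with smooth positive density. By Whitehead's theorem \cite{Whitehead}, every point has arbitrarily small \emph{convex neighborhoods}. These are open sets $U$ such that for $\bz,\bx\in U$ exactly one geodesic runs from $\bz$ to $\bx$ within $U$, and this geodesic is minimizing. Convexity of subsets of $U$ refers to these geodesics.

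For a convex body $K\subset U$, let $[\bz,K]$ be the union of the geodesics from $\bz$ to the points of $K$. The illumination bodies of $K$ in $U$ are the sets
\[
 \{\bz\in U:\mu([\bz,K]\setminus K)\leq\delta\},\qquad\delta>0.
\]
In the Riemannian case this is the definition of \cite{ASW}, restricted to $U$. We say that $(M,\mu)$ has \emph{locally convex illumination bodies} if every point has a convex neighborhood in which all illumination bodies are convex.

\begin{theorem}\label{thm:manifold}
Let $\dim M\geq3$. Then $(M,\mu)$ has locally convex illumination bodies if and only if every point lies in a chart in which the geodesics are straight lines and $\mu$ is Lebesgue measure.

A Riemannian manifold of dimension at least three, with its Riemannian volume, has locally convex illumination bodies if and only if it is flat.
\end{theorem}

So no condition on the sign of the curvature can take the place of flatness. Surfaces that are not projective are not treated in this paper.

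\subsection{Weighted illumination bodies in Euclidean space}

The projective geometries above belong to the following setting. Let $X\subset\RR^n$ be open and convex, let $\cK_0(X)$ be the set of convex bodies in $X$, and let $\varphi:X\to(0,\infty)$ be continuous. Write $\vol_n^\varphi$ for the measure with density $\varphi$. For $K\in\cK_0(X)$ put, as in \cite{ABW},
\[
 V_K^\varphi(\bz)=\vol_n^\varphi([\bz,K]\setminus K),\qquad
 \cI_\delta^\varphi(K)=\{\bz\in X:V_K^\varphi(\bz)\leq\delta\}.
\]

\begin{theorem}\label{thm:weighted}
Let $n\geq2$. The following are equivalent.
\begin{enumerate}
\item[(i)] $\cI_\delta^\varphi(K)$ is convex for all $K\in\cK_0(X)$ and all $\delta>0$.
\item[(ii)] For every polytope $P\in\cK_0(X)$ there are arbitrarily small $\delta>0$ for which $\cI_\delta^\varphi(P)$ is convex.
\item[(iii)] Either $n=2$ and $\varphi^{-1/3}$ is concave, or $n\geq3$ and $\varphi^{-1/(n+1)}$ is affine.
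\end{enumerate}
\end{theorem}

The weights with affine $\varphi^{-1/(n+1)}$ are the densities of projective images of Lebesgue measure. In the projective model of the space form of curvature $\lambda$ one has $\varphi^{-1/(n+1)}=\sqrt{1+\lambda\|\bx\|^2}$. This is concave exactly when $\lambda\leq0$, and affine exactly when $\lambda=0$.

The two cases in (iii) differ for a geometric reason. In the plane, the part of $\partial K$ seen from a point can be replaced by a chord. For $n\geq3$, a point near a ridge of a polytope sees two facets. To first order, the boundary of the illumination body is then ruled by segments running across the ridge. These segments twist, and destroy convexity, unless the two facets contribute in the same proportion all along the ridge.

\subsection{Outline of the paper}

Section~\ref{sec:prelim} fixes notation and states what we need from \cite{ABW}. Theorems~\ref{thm:two} and~\ref{thm:weighted} are proved in Section~\ref{sec:main}, and the other four theorems in Section~\ref{sec:additional}. The appendix contains examples.

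\section{Preliminaries}\label{sec:prelim}

Our reference for convex geometry is \cite{Schneider}. We write $a_+=\max\{a,0\}$, and $\bn_K(\bx)$ for the Euclidean outer unit normal of $K$ at $\bx$. On hypersurfaces, $\dd\bx$ denotes $(n-1)$-dimensional Hausdorff measure, and $|F|$ is the measure of $F$. A \emph{ridge} of a polytope in $\RR^n$ is a face of dimension $n-2$.

\subsection{Weighted volumes of cones}

For $\bz,\bx\in X$ and a compact convex set $F\subset X$ of dimension $n-1$, define
\[
 g(\bz,\bx)=\int_0^1\varphi((1-s)\bz+s\bx)\,s^{n-1}\,\dd s,\qquad
 G_F(\bz)=\int_Fg(\bz,\bx)\,\dd\bx.
\]
Both functions are positive and continuous. Parametrizing a cone by the segments from its apex gives $\vol_n^\varphi([\bz,F])=\dist(\bz,\aff F)\,G_F(\bz)$ and
\begin{equation}\label{eq:V}
 V_K^\varphi(\bz)=\int_{\partial K}\bigl((\bz-\bx)\cdot\bn_K(\bx)\bigr)_+\,g(\bz,\bx)\,\dd\bx;
\end{equation}
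see the proof of \cite[Thm.~1.9]{ABW}. If points of a line are identified with an affine parameter, then
\begin{equation}\label{eq:line}
 g(z,x)=(x-z)^{-n}\int_z^x\varphi(y)(y-z)^{n-1}\,\dd y\qquad(x\neq z).
\end{equation}

We also use the convex cone $\cC=\{t\hat\by:t>0,\ \by\in X\}\subset\RR^{n+1}$, where $\hat\by=(\by,1)$. A positive function on $\cC$ that is homogeneous of degree one and has convex superlevel sets is concave. This gives the following standard fact:
\begin{equation}\label{eq:hom}
 \text{if $f>0$ is convex on $\cC$ and homogeneous of degree $-k<0$, then $f^{-1/k}$ is concave.}
\end{equation}

\subsection{The projective model and the volume derivative}

In the projective model, $\HH^n$ is the open unit ball $X$, geodesics are straight, and $\vol^h_n$ has density
\[
 \varphi_h(\bx)=(1-\|\bx\|^2)^{-\frac{n+1}2}.
\]
The model can be centered at any point of $\HH^n$. The function $\varphi_h^{-1/(n+1)}$ is concave. Since $1-\|(1-s)\bz+s\bx\|^2\geq s(1-\|\bx\|^2)$, formula \eqref{eq:V} shows that $V_K^{\varphi_h}$ is bounded.

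The following is \cite[Thms.~1.2 and~1.10]{ABW}, specialized to $\varphi_h$. As $\delta\to0^+$, the sets $\cI^h_\delta(K)$ converge to $K$ in the Hausdorff metric, and the measures
\begin{equation}\label{eq:weak}
 \mu_\delta(A)=\delta^{-\frac2{n+1}}\vol_n^h\bigl(A\cap\cI^h_\delta(K)\setminus K\bigr)
\end{equation}
converge weakly to the measure $\mu_0=c_nH_{n-1}(K,\bx)^{\frac1{n+1}}\varphi_h(\bx)^{\frac{n-1}{n+1}}\dd\bx$ on $\partial K$. Here $H_{n-1}$ is the generalized Euclidean Gauss--Kronecker curvature. The total mass of $\mu_0$ is $c_n\Omega^h(K)$.

\subsection{Hilbert geometries}

Let $X$ be bounded and $\bp\in X$. For $\bv\neq\bo$ put $t_\pm(\bv)=\sup\{t>0:\bp\pm t\bv\in X\}$. The Hilbert norm at $\bp$ is
\[
 \|\bv\|_\bp=\tfrac12\bigl(t_+(\bv)^{-1}+t_-(\bv)^{-1}\bigr).
\]
Let $B_\bp$ be its unit ball. The polar body of $B_\bp$ is $\frac12(L_\bp-L_\bp)$, where $L_\bp$ is the polar body of $X-\bp$. Up to constant factors, the Busemann and Holmes--Thompson densities are
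\[
 \varphi_{\mathrm B}(\bp)=\vol_n(B_\bp)^{-1},\qquad\varphi_{\mathrm{HT}}(\bp)=\vol_n(L_\bp-L_\bp).
\]
By John's theorem, their ratio lies between two positive constants that depend only on $n$.

\section{Proof of the main results}\label{sec:main}

\subsection{Proof of Theorem~\ref{thm:two}}

The inclusion comes from a concavity property of the kernel $g$.

\begin{lemma}\label{lem:concave}
If $\varphi^{-1/(n+1)}$ is concave, then $1/g(\cdot,\bx)$ and $1/G_F$ are concave on $X$ for all $\bx$ and $F$.
\end{lemma}

\begin{proof}
Define $\Phi(t\hat\by)=t^{-(n+1)}\varphi(\by)$ on $\cC$. Then $\Phi^{-1/(n+1)}$ is the one-homogeneous extension of a concave function. It is therefore concave, and $\Phi$ is convex. The substitution $s=1/(1+u)$ gives
\begin{equation}\label{eq:gcone}
 g(\bz,\bx)=\int_0^\infty\Phi(u\hat\bz+\hat\bx)\,\dd u.
\end{equation}
If $\hat\bz$ is replaced by a general point of $\cC$, the right side is a convex function of that point, homogeneous of degree $-1$. The same is true of its integral over $\bx\in F$. Now apply \eqref{eq:hom}.
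\end{proof}

\begin{proposition}\label{prop:almost}
Let $\varphi^{-1/(n+1)}$ be concave and $K\in\cK_0(X)$. Let $\bz=\sum_j\lambda_j\bz_j$ be a convex combination of points of $X$, and suppose that $X$ contains the open ball of radius $d$ about $\bz$. Then
\[
 V_K^\varphi(\bz)\leq\sum_j\min\Bigl\{1,\ \lambda_j\Bigl(1+\frac{\|\bz_j-\bz\|}d\Bigr)\Bigr\}\,V_K^\varphi(\bz_j).
\]
\end{proposition}

\begin{proof}
Fix $\bx\in\partial K$ with a unique normal. Put $a(\by)=((\by-\bx)\cdot\bn_K(\bx))_+$ and $h(\by)=1/g(\by,\bx)$. Since $a$ is convex,
\begin{equation}\label{eq:pointwise}
 \frac{a(\bz)}{h(\bz)}\leq\sum_j\lambda_j\frac{h(\bz_j)}{h(\bz)}\cdot\frac{a(\bz_j)}{h(\bz_j)}.
\end{equation}
By Lemma~\ref{lem:concave}, $h$ is concave and positive, so $\lambda_jh(\bz_j)\leq h(\bz)$. For $d'<d$, the segment from $\bz_j$ to $\bz$ can be prolonged within $X$ by the length $d'$. Concavity and positivity of $h$ on the prolonged segment give
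\[
 h(\bz)\geq\frac{d'}{d'+\|\bz_j-\bz\|}\,h(\bz_j).
\]
Let $d'\to d$, insert both bounds in \eqref{eq:pointwise}, and integrate over $\bx$ using \eqref{eq:V}.
\end{proof}

The next lemma is the source of our counterexamples. It holds for every continuous weight.

\begin{lemma}\label{lem:ridge}
Let $F_1,F_2$ be facets of a polytope $P\in\cK_0(X)$ that either coincide or meet in a ridge. Let $\bp,\bq\in\relint(F_1\cap F_2)$ and $\bm=\frac12(\bp+\bq)$, and put
\[
 \Theta=\frac12\left(\frac{G_{F_1}(\bm)}{G_{F_1}(\bp)}+\frac{G_{F_2}(\bm)}{G_{F_2}(\bq)}\right).
\]
If $0<c<\Theta$, then for all sufficiently small $\delta>0$ there are two points of $\cI^\varphi_\delta(P)$ whose midpoint is not in $\cI^\varphi_{c\delta}(P)$.
\end{lemma}

\begin{proof}
Let $\bn_i$ be the outer unit normal of $F_i$, and suppose first that $F_1\neq F_2$. No other facet meets the segment $[\bp,\bq]$. So for $\bz$ near this segment, \eqref{eq:V} reads
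\[
 V_P^\varphi(\bz)=\sum_{i=1}^2\bigl((\bz-\bm)\cdot\bn_i\bigr)_+\,G_{F_i}(\bz).
\]
Choose $\bu_1,\bu_2$ with $\bu_i\cdot\bn_i=1$ and $\bu_1\cdot\bn_2=\bu_2\cdot\bn_1=0$. Choose $\theta<1$ with $\theta\Theta>c$, and set
\[
 \bz_1=\bp+\frac{\theta\delta}{G_{F_1}(\bp)}\bu_1,\qquad\bz_2=\bq+\frac{\theta\delta}{G_{F_2}(\bq)}\bu_2.
\]
As $\delta\to0^+$, continuity of $G_{F_i}$ gives
\[
 V_P^\varphi(\bz_i)=(\theta+o(1))\delta,\qquad V_P^\varphi\bigl(\tfrac12(\bz_1+\bz_2)\bigr)=(\theta\Theta+o(1))\delta.
\]
This proves the claim. If $F_1=F_2$, the sum has only one term, and the same computation applies with $\bu_1=\bu_2=\bn_1$.
\end{proof}

For $n\geq3$ we use the following facets. Let $Q=\sum_{k=4}^n[-\be_k,\be_k]$, with $Q=\{\bo\}$ if $n=3$. Given $r,\eta>0$ and linearly independent unit vectors $\bv_1,\bv_2$ in the span of $\be_2,\be_3$, put
\begin{equation}\label{eq:facets}
\begin{aligned}
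 F_1&=\conv\{-r\be_1,\ r\be_1,\ -r\be_1+\eta\bv_1\}+\eta Q,\\
 F_2&=\conv\{-r\be_1,\ r\be_1,\ r\be_1+\eta\bv_2\}+\eta Q.
\end{aligned}
\end{equation}
These are facets of $\conv(F_1\cup F_2)$, and they meet in the ridge $[-r\be_1,r\be_1]+\eta Q$. They are interchanged by an orthogonal map that sends $\be_1$ to $-\be_1$.

\begin{proof}[Proof of Theorem~\ref{thm:two}]
Let $\bz\in\conv\cI_\delta^h(K)$, and center the projective model at $\bz$. Then $\bz=\bo$ is a convex combination of points $\bz_j\in\cI^h_\delta(K)$ with $\|\bz_j\|<1$. Proposition~\ref{prop:almost} with $d=1$ gives $V^{\varphi_h}_K(\bz)\leq2\delta$. This proves the inclusion.

Now let $n\geq3$ and $c<2$. Fix $t\in(0,1)$ with $1+t>c$. For $r\in(t,1)$ and small $\eta$, the polytope $P=\conv(F_1\cup F_2)$ given by \eqref{eq:facets} lies in the open unit ball. Take $\bp=t\be_1$ and $\bq=-t\be_1$ in Lemma~\ref{lem:ridge}. By symmetry, $\Theta=G_{F_1}(\bo)/G_{F_1}(t\be_1)$. The section of $F_1$ by $\{x_1=\tau\}$ has measure proportional to $r-\tau$, and it shrinks to $\tau\be_1$ as $\eta\to0$. Hence
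\begin{equation}\label{eq:thin}
 \lim_{\eta\to0}\Theta=\frac{\int_{-r}^r(r-\tau)\,g(\bo,\tau\be_1)\,\dd\tau}{\int_{-r}^r(r-\tau)\,g(t\be_1,\tau\be_1)\,\dd\tau}.
\end{equation}

For $|z|<1$ write $g(z\be_1,\tau\be_1)=(1-\tau^2)^{-\frac{n-1}2}k_z(\tau)$. By \eqref{eq:line} and l'H\^opital's rule, $k_z$ extends continuously to $[-1,1]$, with
\[
 k_z(\pm1)=\frac1{(n-1)(1\mp z)}.
\]
Since $n\geq3$, the even measure $(1-\tau^2)^{-\frac{n-1}2}\dd\tau$ has infinite mass on $(-1,1)$. As $r\to1$, its normalized restriction to $[-r,r]$ therefore converges weakly to the average of the point masses at $-1$ and $1$. The factor $r-\tau$ vanishes in the limit at $\tau=1$. So the right side of \eqref{eq:thin} tends to
\[
 \frac{k_0(-1)}{k_t(-1)}=1+t>c.
\]
Choosing first $r$ close to $1$ and then $\eta$ small, we obtain $\Theta>c$. Lemma~\ref{lem:ridge} finishes the proof.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:weighted}}

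Clearly (i) implies (ii). The other two implications rest on the following three lemmas.

Say that $K$ has \emph{flat silhouettes} if for every $\bz\in X\setminus K$ there is a closed half-space $H^-$ with $\bz\notin H^-$ such that $F=K\cap\partial H^-$ has dimension $n-1$ and
\[
 [\bz,K]=(K\cap H^-)\cup[\bz,F].
\]
Every planar convex body has this property: let $\partial H^-$ pass through one contact point on each of the two supporting lines from $\bz$. The reduction to a chord is taken from \cite[Prop.~4.2]{ABW}.

\begin{lemma}\label{lem:flat}
If $\varphi^{-1/(n+1)}$ is concave and $K$ has flat silhouettes, then $\cI_\delta^\varphi(K)$ is convex for all $\delta>0$.
\end{lemma}

\begin{proof}
Let $\bz\notin K$ lie on a segment $[\bz_1,\bz_2]\subset X$, and choose $H^-$ and $F$ for $\bz$. Put $f(\by)=\dist(\by,H^-)\,G_F(\by)$. For all $\by\in X$,
\[
 \vol_n^\varphi([\by,K])\geq\vol_n^\varphi(K\cap H^-)+f(\by),
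\]
with equality at $\by=\bz$. For $b\geq0$, the set $\{f\leq b\}=\{\dist(\cdot,H^-)-b/G_F\leq0\}$ is convex by Lemma~\ref{lem:concave}. Hence $f(\bz)\leq\max_if(\bz_i)$, and so $V_K^\varphi(\bz)\leq\max_iV_K^\varphi(\bz_i)$. For $\bz\in K$ the last inequality is trivial.
\end{proof}

If (ii) holds, then Lemma~\ref{lem:ridge} with $c=1$ shows that always $\Theta\leq1$. For $F_1=F_2=F$ this says that $1/G_F$ is midpoint concave on $\relint F$. Every $(n-1)$-dimensional polytope $F\subset X$ is a facet of some polytope in $\cK_0(X)$. By continuity, (ii) thus implies that
\begin{equation}\label{eq:facetconcave}
 1/G_F\text{ is concave on }F\text{ for every $(n-1)$-dimensional polytope }F\subset X.
\end{equation}

\begin{lemma}\label{lem:plane}
If $n=2$ and (ii) holds, then $\varphi^{-1/3}$ is concave.
\end{lemma}

\begin{proof}
We first show that $\varphi$ is convex. Restrict $\varphi$ to a line. By \eqref{eq:facetconcave}, the function
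\[
 z\mapsto\int_a^b\!\int_0^1\varphi((1-s)z+sx)\,s\,\dd s\,\dd x
\]
is convex on $[a,b]$ for each interval $[a,b]$ in the domain. This property is preserved under translations and positive linear combinations of weights. So it passes to every mollification $\psi$ of $\varphi$ on the line. Differentiating twice gives
\[
 \int_a^b\!\int_0^1\psi''((1-s)z+sx)(1-s)^2s\,\dd s\,\dd x\geq0.
\]
Shrinking $[a,b]$ to a point yields $\psi''\geq0$. Hence $\varphi$ is convex.

Now let $\ba,\bb\in X$, and let $\ell$ be an affine function that agrees with $\varphi^{-1/3}$ at $\ba$ and $\bb$. We may assume $\ba=\bo$. The projective map $\pi(\by)=\by/\ell(\by)$ sends $X'=X\cap\{\ell>0\}$ onto an open convex set and preserves convex hulls. Its Jacobian is $\ell(\bo)\ell^{-3}$, so it carries $\vol_2^\varphi$ to the measure whose density $\tilde\varphi$ satisfies $\tilde\varphi\circ\pi=\varphi\ell^3/\ell(\bo)$. Property (ii) passes from $(X,\varphi)$ to $(X',\varphi)$, and then to $(\pi(X'),\tilde\varphi)$. Thus $\tilde\varphi$ is convex. Since $\varphi\ell^3=1$ at $\ba$ and $\bb$, it follows that $\varphi\ell^3\leq1$ on $[\ba,\bb]$. That is, $\varphi^{-1/3}\geq\ell$ on $[\ba,\bb]$.
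\end{proof}

\begin{lemma}\label{lem:rigid}
If $n\geq3$ and (ii) holds, then $\varphi^{-1/(n+1)}$ is affine.
\end{lemma}

\begin{proof}
\emph{Step 1.} Let $F_1,F_2\subset X$ be $(n-1)$-dimensional polytopes in different hyperplanes with a common facet $E$. Then $F_1$ and $F_2$ are facets of $\conv(F_1\cup F_2)$ that meet in the ridge $E$. We claim that $G_{F_1}/G_{F_2}$ is constant on $\relint E$.

Restrict $h_i=1/G_{F_i}$ to an open segment in $\relint E$. By \eqref{eq:facetconcave}, both functions are locally Lipschitz. At a point $m$ where both are differentiable,
\[
 1\geq\Theta=\frac12\left(\frac{h_1(m+t)}{h_1(m)}+\frac{h_2(m-t)}{h_2(m)}\right)
 =1+\frac t2\left(\frac{h_1'(m)}{h_1(m)}-\frac{h_2'(m)}{h_2(m)}\right)+o(t)
\]
for small $t$ of either sign. So $\log(h_1/h_2)$ has derivative zero almost everywhere, and the claim follows.

\emph{Step 2.} We show that $g$ is a product. Fix $\bz,\bz'\in X$. Since $n\geq3$, there is an $(n-2)$-dimensional polytope $E\subset X$ with $\bz,\bz'\in\relint E$. By Step~1, the ratio $\kappa=G_F(\bz)/G_F(\bz')$ is the same for all $(n-1)$-dimensional polytopes $F\subset X$ that have $E$ as a facet. (Two such polytopes in the same hyperplane are compared through a third one.)

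Let $\bx\in X\setminus\aff E$ and $F=[\bx,E]$. For $0<\eta<1$ put $F_\eta=\bx+\eta(F-\bx)$. Both $F$ and the closure of $F\setminus F_\eta$ have $E$ as a facet. Subtracting, we get $G_{F_\eta}(\bz)=\kappa\,G_{F_\eta}(\bz')$. Dividing by $|F_\eta|$ and letting $\eta\to0$ gives $g(\bz,\bx)=\kappa\,g(\bz',\bx)$. By continuity this holds for all $\bx\in X$. Therefore
\[
 g(\bz,\bx)=\alpha(\bx)/\ell(\bz)\qquad(\bz,\bx\in X)
\]
with positive continuous functions $\alpha$ and $\ell$.

\emph{Step 3.} On any line, \eqref{eq:line} becomes
\[
 \ell(z)\int_z^x\varphi(y)(y-z)^{n-1}\,\dd y=\alpha(x)(x-z)^n.
\]
Hence $\alpha$ is $C^1$ along the line. Differentiating in $x$ gives
\[
 \varphi(x)\,\ell(z)=\alpha'(x)(x-z)+n\alpha(x),
\]
first for $z\neq x$ and then for all $z$. So $\ell$ is affine on every line, and hence on $X$. Comparing values and slopes at $z=x$, we find $\varphi\ell=n\alpha$ and $\varphi\ell'=-\alpha'$. Thus $(\alpha\ell^n)'=0$ on every line. So $\alpha\ell^n$ is constant, and $\varphi=n\alpha/\ell$ is a constant multiple of $\ell^{-(n+1)}$.
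\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:weighted}]
Lemmas~\ref{lem:plane} and~\ref{lem:rigid} show that (ii) implies (iii). For $n=2$, Lemma~\ref{lem:flat} shows that (iii) implies (i). Finally, let $\varphi=\ell^{-(n+1)}$ with $\ell$ affine. Then \eqref{eq:gcone}, which holds for every weight, gives $g(\bz,\bx)=1/(n\,\ell(\bz)\ell(\bx)^n)$. By \eqref{eq:V}, the function $\ell\,V_K^\varphi$ is convex. Hence $\cI_\delta^\varphi(K)=\{\ell\,V_K^\varphi-\delta\ell\leq0\}$ is convex.
\end{proof}

\section{Proofs of additional results}\label{sec:additional}

\subsection{Hyperbolic space}

\begin{proof}[Proof of Theorem~\ref{thm:typical}]
Write $V_K=V_K^{\varphi_h}$. The body $K$ belongs to the set in question if and only if there are points $\bz_1,\bz_2$ and $\bz\in[\bz_1,\bz_2]$ with
\[
 \max_iV_K(\bz_i)<\min\{V_K(\bz),\delta_0\}.
\]
This is an open condition, because $V_K(\bz)$ is continuous in $K$.

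For density, consider the facets \eqref{eq:facets}. We have
\[
 \frac{\partial g}{\partial z_1}(\bo,\bx)=(n+1)\,x_1\int_0^1\frac{(1-s)s^n}{(1-s^2\|\bx\|^2)^{\frac{n+3}2}}\,\dd s,
\]
which is odd in $x_1$ and has the sign of $x_1$. Almost every chord of $F_1$ parallel to $\be_1$ is of the form $-r\leq x_1\leq b$ with $|b|<r$. Integrating over these chords, and using the symmetry between $F_1$ and $F_2$, we get
\begin{equation}\label{eq:signs}
 \partial_1G_{F_1}(\bo)<0<\partial_1G_{F_2}(\bo).
\end{equation}
So $\Theta>1$ for $\bp=-\bq=t\be_1$ and small $t>0$. By Lemma~\ref{lem:ridge}, every polytope that has $F_1$ and $F_2$ among its facets has a non-convex $\delta$-illumination body for all small $\delta$.

Now let $P$ be any polytope in $\cK_0(\HH^n)$. Center the model at a point outside $P$ and close to $P$, and rotate so that $P\subset\{x_3<0\}$. For small $\beta>0$, the polytope $P$ lies in the interior of the wedge $\{x_3\leq-|x_2|\tan\beta\}$. Take
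\[
 \bv_1=\be_2\cos\beta-\be_3\sin\beta,\qquad\bv_2=-\be_2\cos\beta-\be_3\sin\beta.
\]
Then $F_1$ and $F_2$ lie in the two walls of the wedge, so they are facets of $\conv(P\cup F_1\cup F_2)$. For small $r$ and $\eta$ this polytope is close to $[\bo,P]$, and hence to $P$. Since polytopes are dense, so is our set.

The space $\cK_0(\HH^n)$ is locally compact, so it is a Baire space. The last assertion follows by taking $\delta_0=1/k$ for $k=1,2,\dots$
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:derivative}]
The lower limit is at least $c_n\Omega^h(K)$ by the convergence of the measures \eqref{eq:weak}. For the upper limit, fix a projective model and $d$ with $0<d<\dist(K,\partial X)$. Given $\eta>0$, let $N$ be the set of all convex combinations $\bx=\sum_{j=0}^n\lambda_j\bx_j$ of points of $K$ with
\[
 \sum_j\lambda_j\|\bx_j-\bx\|\geq\eta.
\]
The set $N$ is compact and contains no extreme point of $K$. The curvature $H_{n-1}$ vanishes at every non-extreme boundary point where it is defined. Hence $\mu_0(N)=0$.

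Let $W$ be an open neighborhood of $N$. By Carath\'eodory's theorem, each $\bz\in\conv\cI_\delta^h(K)$ is a convex combination $\sum_{j=0}^n\lambda_j\bz_j$ of points of $\cI^h_\delta(K)$. If $\delta$ is small and $\bz\notin W$, then $\sum_j\lambda_j\|\bz_j-\bz\|<\eta$. Otherwise, since $\cI_\delta^h(K)\to K$, compactness would produce a point of $N$ outside $W$. Proposition~\ref{prop:almost} and Theorem~\ref{thm:two} now give, for small $\delta$,
\[
 \conv\cI_\delta^h(K)\subset\cI^h_{(1+\eta/d)\delta}(K)\cup\bigl(W\cap\cI^h_{2\delta}(K)\bigr).
\]
By weak convergence, the upper limit is at most
\[
 (1+\eta/d)^{\frac2{n+1}}c_n\Omega^h(K)+2^{\frac2{n+1}}\mu_0(\overline W).
\]
Let $\overline W$ decrease to $N$, and then let $\eta\to0$.
\end{proof}

\subsection{Hilbert geometries}

\begin{lemma}\label{lem:busemann}
For every $n\geq 2$, the function $\varphi_{\mathrm B}^{-1/(n+1)}$ is concave on $X$ and tends to zero at $\partial X$.
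\end{lemma}

\begin{proof}
Consider the order interval $O_\bp=\overline\cC\cap(\hat\bp-\overline\cC)\subset\RR^{n+1}$. A point $(\bv,0)+s\hat\bp$ with $\bv\neq\bo$ lies in $O_\bp$ if and only if $t_+(\bv)^{-1}\leq s\leq1-t_-(\bv)^{-1}$. Therefore
\[
 \vol_{n+1}(O_\bp)=\int_{\RR^n}(1-2\|\bv\|_\bp)_+\,\dd\bv=\frac{\vol_n(B_\bp)}{2^n(n+1)}.
\]
Since $O_{(1-t)\bp+t\bq}\supset(1-t)O_\bp+tO_\bq$, concavity follows from the Brunn--Minkowski inequality.

Let $\bp\to\bp_0\in\partial X$. Choose a linear form $\xi\neq0$ that is nonnegative on $\cC$ and vanishes at $\hat\bp_0$. The sets $O_\bp$ are uniformly bounded and lie in the slabs $\{0\leq\xi\leq\xi(\hat\bp)\}$. So their volume tends to zero.
\end{proof}

\begin{lemma}\label{lem:HT}
For $n=2$, the function $\varphi_{\mathrm{HT}}^{-1/3}$ is concave on $X$.
\end{lemma}

\begin{proof}
By approximation we may assume that $X$ is a polygon. Let its sides, in cyclic order, be given by $\xi_i(\by)=b_i-\ba_i\cdot\by=0$, with $\xi_i>0$ on $X$. The vertices of $L_\bp$ are the points $\ba_i/\xi_i(\bp)$, in the same cyclic order. The triangle formed by three of them has area
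\[
 \Delta_{ijk}(\bp)=\frac{\bigl|\det\bigl((\ba_i,b_i),(\ba_j,b_j),(\ba_k,b_k)\bigr)\bigr|}{2\,\xi_i(\bp)\xi_j(\bp)\xi_k(\bp)}.
\]
Its extension to $\cC$ that is homogeneous of degree $-3$ is convex.

For a polygon $L$, the mixed area formula shows that the area of $L-L$ is the sum, over the edges of $L$, of the length of the edge times the width of $L$ orthogonal to it. Thus
\[
 \vol_2(L_\bp-L_\bp)=2\sum_i\max_k\Delta_{i,i+1,k}(\bp).
\]
Sums and maxima preserve convexity and homogeneity, so \eqref{eq:hom} applies.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:hilbert}]
Part (i) follows from the two lemmas and Theorem~\ref{thm:weighted}. For (ii), let $\varphi$ be either density. By Lemma~\ref{lem:busemann} and the comparability of the densities, $\varphi^{-1/(n+1)}$ is positive on the bounded set $X$ and tends to zero at $\partial X$. So it is not affine, and Theorem~\ref{thm:weighted} applies. Part (iii) follows from Lemma~\ref{lem:busemann}, Proposition~\ref{prop:almost} and Carath\'eodory's theorem.
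\end{proof}

\subsection{Riemannian and Finsler manifolds}

Let $n=\dim M\geq3$. Throughout this subsection, $U$ is a convex neighborhood in which all illumination bodies are convex. We magnify $U$ about a point and examine the first two orders of the deviation from Euclidean geometry.

Take a chart centered at a point of $U$, in which $\mu$ has density $\sigma$ with $\sigma(\bo)=1$. The geodesics solve
\[
 \ddot c+S(c,\dot c)=0,
\]
where $S(\bx,\by)$ is smooth for $\by\neq\bo$ and positively homogeneous of degree two in $\by$. Adding a term $p(\bx,\by)\by$ to $S$, with $p$ positively homogeneous of degree one in $\by$, changes only the parametrization of geodesics. We allow such changes. After magnifying the chart by $1/\eps$ and dividing the measure by $\eps^n$, the data become
\[
 S_\eps(\bx,\by)=\eps S(\eps\bx,\by),\qquad\sigma_\eps(\bx)=\sigma(\eps\bx).
\]
For $\eps=0$ this is Euclidean space.

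For $\bz\neq\bx$, let $c:[0,1]\to\RR^n$ be the geodesic from $\bz$ to $\bx$, and let $\bu=\dot c(0)$. Let $J_\bz$ be the density of the pull-back of the measure under $\exp_\bz$. Define
\[
 Y_\eps(\bz,\bx)=\sigma_\eps(\bx)\,\dot c(1)\int_0^1\frac{J_\bz(s\bu)}{J_\bz(\bu)}\,s^{n-1}\,\dd s.
\]
On compact subsets of $\{\bz\neq\bx\}$, and for small $|\eps|$, this is smooth in $(\eps,\bz,\bx)$. Hence its Taylor expansions in $\eps$ may be differentiated in $\bz$. Note that $Y_0(\bz,\bx)=(\bx-\bz)/n$.

Let $\Sigma$ be a compact piece of hypersurface that is met transversally, and at most once, by each geodesic from $\bz$. Then the geodesic cone over $\Sigma$ with apex $\bz$ has measure
\begin{equation}\label{eq:flux}
 \int_\Sigma|Y_\eps(\bz,\bx)\cdot\bn(\bx)|\,\dd\bx.
\end{equation}
Indeed, in the coordinates given by $\exp_\bz$ the cone is straight, and its measure is the flux of $\bu\int_0^1J_\bz(s\bu)s^{n-1}\dd s$ through its base. Transporting this flux by $\exp_\bz$ gives \eqref{eq:flux}.

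Let $\gamma_{\eps,\bw}$ be the geodesic through $\bo$ with initial velocity $\bw$. A facet of a polytope $P$ is called \emph{visible} if its hyperplane strictly separates $\bo$ from the interior of $P$.

\begin{lemma}\label{lem:test}
Suppose that for some $k\geq1$ and a continuous map $\Psi$,
\[
 \frac{\dd^2}{\dd t^2}\Big|_{t=0}nY_\eps(\gamma_{\eps,\bw}(t),\bx)=-\eps^k\Psi(\bx,\bw)+O(\eps^{k+1}),
\]
locally uniformly in $\bx\neq\bo$ and $\bw\neq\bo$. Let $P\subset\RR^n$ be an $n$-dimensional polytope such that $\bo$ lies neither in $P$ nor in the hyperplane of any facet. Let $F_i$, $i\in I$, be its visible facets, with outer unit normals $\bn_i$. If $\bw\neq\bo$ is orthogonal to $\sum_{i\in I}|F_i|\bn_i$, then
\[
 \sum_{i\in I}\int_{F_i}\bn_i\cdot\Psi(\bx,\bw)\,\dd\bx\geq0.
\]
\end{lemma}

\begin{proof}
For each facet $F_i$ of $P$, visible or not, let $D_i$ be the Euclidean ball of radius $\rho$ that touches $\aff F_i$ at the centroid of $F_i$ from the side of $P$. Put
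\[
 P_\rho=\bigcap_iD_i,\qquad\Sigma_\rho=\bigcup_{i\in I}(P_\rho\cap\partial D_i).
\]
As $\rho\to\infty$, the pieces $P_\rho\cap\partial D_i$ converge to the facets $F_i$, together with their normals and surface measures. So for large $\rho$, the function $\bx\cdot\bn_{D_i}(\bx)$ is negative on $P_\rho\cap\partial D_i$ if $i\in I$, and positive there if $i\notin I$. Fix such a $\rho$.

Let $\bm_i$ be the center of $D_i$. Along a geodesic $c$ in a fixed bounded set,
\[
 \tfrac12\bigl(\|c-\bm_i\|^2\bigr)''=\|\dot c\|^2-(c-\bm_i)\cdot S_\eps(c,\dot c)\geq(1-O(\eps))\|\dot c\|^2.
\]
Hence $P_\rho$ is geodesically convex for small $\eps$. If also $\bz$ is near $\bo$, then the sign conditions above remain true with $Y_\eps(\bz,\bx)$ in place of $\bx$. So $\Sigma_\rho$ is exactly the set of points at which geodesics from $\bz$ first meet $P_\rho$. By \eqref{eq:flux}, the measure of $[\bz,P_\rho]\setminus P_\rho$ is the smooth function
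\[
 V_\eps(\bz)=-\int_{\Sigma_\rho}Y_\eps(\bz,\bx)\cdot\bn_{P_\rho}(\bx)\,\dd\bx.
\]

The sublevel sets of $V_\eps$ are geodesically convex, so $V_\eps$ has no strict local maximum along a geodesic. Let $\bw_{\rho,\eps}$ be the projection of $\bw$ onto $\nabla V_\eps(\bo)^\perp$. Then the second derivative of $V_\eps$ at $\bo$ along the geodesic with velocity $\bw_{\rho,\eps}$ is nonnegative. Dividing by $\eps^k/n$ gives
\[
 \int_{\Sigma_\rho}\bn_{P_\rho}(\bx)\cdot\Psi(\bx,\bw_{\rho,\eps})\,\dd\bx\geq O(\eps).
\]
Let first $\eps\to0^+$ and then $\rho\to\infty$. In this limit $n\nabla V_\eps(\bo)$ tends to $\sum_{i\in I}|F_i|\bn_i$. This vector is nonzero, since its inner product with any point of $P$ is negative. Hence $\bw_{\rho,\eps}\to\bw$, and the lemma follows.
\end{proof}

\begin{lemma}\label{lem:affine}
Near each point of $U$, the geodesics are, up to parametrization, those of a torsion-free affine connection for which $\mu$ is parallel.
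\end{lemma}

\begin{proof}
Choose a chart in which $\sigma\equiv1$. This is achieved by replacing the first coordinate by a primitive of the density. Replace $S$ by $S-\frac1{n+1}(\dv_\by S)\,\by$, the usual projective normalization. Then $\dv_\by S=0$. Center the chart at an arbitrary point of its domain in $U$, and abbreviate $S(\by)=S(\bo,\by)$.

We have $\exp_\bz(\bu)=\bz+\bu-\frac\eps2S(\bu)+O(\eps^2)$. Since $\dv S=0$, this gives $J_\bz=1+O(\eps^2)$. With $\bv=\bx-\bz$ we obtain
\[
 nY_\eps(\bz,\bx)=\bv-\tfrac\eps2S(\bv)+O(\eps^2).
\]
As $\ddot\gamma_{\eps,\bw}(0)=-\eps S(\bw)$, Lemma~\ref{lem:test} applies with $k=1$ and
\[
 \Psi(\bx,\bw)=\tfrac12D^2S(\bx)[\bw,\bw]-S(\bw).
\]

Let $\bn$ be a unit vector with $\bn\cdot\bx<0$ and $\bn\cdot\bw=0$. Let $F$ be an $(n-1)$-simplex orthogonal to $\bn$ with centroid $\bx$. It is the only visible facet of $\conv(F\cup\{2\bx\})$. Shrinking $F$ to $\bx$ in Lemma~\ref{lem:test} gives $\bn\cdot\Psi(\bx,\bw)\geq0$. By continuity this also holds if $\bn\cdot\bx=0$, and in that case it holds for $-\bn$ as well. Thus $\Psi(\bx,\bw)$ lies in the span of $\bx$ and $\bw$, and
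\[
 S(\bw)\wedge\bw\wedge\bx=\tfrac12D^2S(\bx)[\bw,\bw]\wedge\bw\wedge\bx.
\]
For fixed $\bx$, the right side is a cubic form in $\bw$. Given indices $i\neq j$, take $\bx=\be_l$ with $l\notin\{i,j\}$, which is possible since $n\geq3$. It follows that $S^iw^j-S^jw^i$ is a cubic form in $\bw$. This is the condition defining Douglas spaces \cite{BM}, and we conclude in the usual way. By Euler's identity and $\dv S=0$,
\[
 \sum_j\frac{\partial}{\partial w^j}\bigl(S^iw^j-S^jw^i\bigr)=(n+1)S^i,
\]
so $S$ is quadratic.

The center of the chart was arbitrary. Hence $S^i(\bx,\by)=\sum_{j,l}\Gamma^i_{jl}(\bx)y^jy^l$ with smooth symmetric coefficients. The condition $\dv_\by S=0$ reads $\sum_i\Gamma^i_{il}=0$, which says that $\mu$ is parallel.
\end{proof}

\begin{lemma}\label{lem:curvature}
The connection of Lemma~\ref{lem:affine} is flat.
\end{lemma}

\begin{proof}
Use normal coordinates of the connection at a given point. Let $R$ be the curvature tensor at this point, with the convention $R(\ba,\bb)=[\nabla_\ba,\nabla_\bb]-\nabla_{[\ba,\bb]}$. Let $\Ric(\ba,\bb)$ be the trace of $\bx\mapsto R(\bx,\ba)\bb$. It is symmetric because $\mu$ is parallel. The standard expansions in normal coordinates are
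\[
 S_\eps(\bx,\by)=\tfrac23\eps^2R(\bx,\by)\by+O(\eps^3),\qquad
 \frac{J_\bz(\bu)}{J_\bz(\bo)}=1-\tfrac16\eps^2\Ric(\bu,\bu)+O(\eps^3),
\]
and $\sigma_\eps=1+O(\eps^2)$.

Put $\bv=\bx-\bz$. Since $R(\bz+s\bv,\bv)\bv=R(\bz,\bv)\bv$, the geodesic from $\bz$ to $\bx$ satisfies $\dot c(1)=\bv-\frac13\eps^2R(\bz,\bv)\bv+O(\eps^3)$. Hence
\[
 nY_\eps(\bz,\bx)=\sigma_\eps(\bx)\bv+\frac{\eps^2}3\left(\frac{\Ric(\bv,\bv)}{n+2}\,\bv-R(\bz,\bv)\bv\right)+O(\eps^3).
\]
The first term is affine in $\bz$, and $\gamma_{\eps,\bw}(t)=t\bw$. So Lemma~\ref{lem:test} applies with $k=2$ and $\Psi(\bx,\bw)=\frac23T_\bw\bx$, where
\[
 T_\bw\bx=R(\bx,\bw)\bw-\frac{\Ric(\bw,\bw)\,\bx+2\Ric(\bx,\bw)\,\bw}{n+2}.
\]
The linear map $T_\bw$ has trace zero and does not depend on the choice of normal coordinates.

Let $E$ be an $(n-2)$-simplex with centroid $\bo$ in the span of $\be_3,\dots,\be_n$. For $\tau\in\RR$ put
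\[
 F_1=\conv(E\cup\{\tau\be_3-\be_2\}),\qquad F_2=\conv(E\cup\{-\be_1\}).
\]
These are facets of the simplex $\conv(F_1\cup F_2)$. They have equal measure, outer normals $\be_1$ and $\be_2$, and centroids $(\tau\be_3-\be_2)/n$ and $-\be_1/n$. If the simplex is translated by $-\eta(\be_1+\be_2)$ with small $\eta>0$, they become its only visible facets. Apply Lemma~\ref{lem:test} and let $\eta\to0$. For $\bw$ orthogonal to $\be_1+\be_2$ we get
\[
 \be_1\cdot T_\bw(\tau\be_3-\be_2)-\be_2\cdot T_\bw\be_1\geq0\qquad\text{for all }\tau\in\RR.
\]
Therefore
\begin{equation}\label{eq:shear}
 \be_1\cdot T_\bw\be_3=0\qquad\text{whenever }w^1+w^2=0.
\end{equation}

The basis defining the normal coordinates is arbitrary. Let $\bx,\bw$ be linearly independent, and let $\alpha$ be a covector with $\alpha(\bx)=0\neq\alpha(\bw)$. Since $n\geq3$, there is a covector $\beta\neq0$ with $\beta(\bx)=\beta(\bw)=0$. Choose a basis with $\be_3=\bx$ whose dual basis begins with $\alpha$ and $\beta-\alpha$. Then \eqref{eq:shear} gives $\alpha(T_\bw\bx)=0$. Such covectors $\alpha$ span the annihilator of $\bx$, so $T_\bw\bx$ is a multiple of $\bx$.

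It follows that $T_\bw$ is a scalar map. Its trace is zero, so $T_\bw=0$. From $T_\bw\bw=-\frac3{n+2}\Ric(\bw,\bw)\bw$ we get $\Ric=0$. Then $R(\bx,\bw)\bw=0$ for all $\bx$ and $\bw$. So $R$ is alternating in its three arguments, and the first Bianchi identity gives $R=0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:manifold}]
Suppose that $(M,\mu)$ has locally convex illumination bodies. The flat torsion-free connection given by Lemmas~\ref{lem:affine} and~\ref{lem:curvature} has local affine coordinates. In these coordinates geodesics are straight, and the parallel measure $\mu$ has constant density. A dilation makes the density equal to one.

Conversely, let $U$ be a convex neighborhood inside such a chart. Illumination bodies in $U$ are intersections of $U$ with Euclidean illumination bodies, so they are convex.

If $M$ is Riemannian and $\mu$ is its volume, then the Levi-Civita connection already satisfies $\dv_\by S=0$ in a chart with $\sigma\equiv1$. It is therefore the connection of Lemma~\ref{lem:affine}, and Lemma~\ref{lem:curvature} says that $M$ is flat. Conversely, a flat manifold is locally isometric to $\RR^n$.
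\end{proof}

\appendix

\section{Geometric examples in hyperbolic space}

\begin{example}[A tetrahedron]
In the projective model of $\HH^3$, let $P$ have the vertices
\[
 (\tfrac12,0,0),\qquad(-\tfrac12,0,0),\qquad(-\tfrac12,\tfrac12,0),\qquad(\tfrac12,0,\tfrac12).
\]
Two of its facets have the form \eqref{eq:facets} with $r=\eta=\frac12$. By \eqref{eq:signs} and Lemma~\ref{lem:ridge}, $\cI_\delta^h(P)$ is non-convex for all sufficiently small $\delta$.
\end{example}

\begin{example}[Horospherically convex bodies]
Let $n\geq3$. Since $\HH^n$ is not flat, the proof of Lemma~\ref{lem:curvature} shows that the conclusion of Lemma~\ref{lem:test} fails for some simplex $P$. Hence, for some large $\rho$ and all small $\eps$, the body $\eps P_\rho$ in normal coordinates has a non-convex illumination body. This body is an intersection of smooth convex domains with principal curvatures $(1+o(1))/(\eps\rho)$. For small $\eps$ it is therefore an intersection of horoballs. So the conjecture fails for horospherically convex bodies as well.
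\end{example}

\begin{example}[Ellipsoids]
Let $K$ be a Euclidean ellipsoid in the projective model of $\HH^n$. The tangent cone from an exterior point touches $K$ along the polar hyperplane of that point, so $K$ has flat silhouettes. By Lemma~\ref{lem:flat}, $\cI_\delta^h(K)$ is convex for all $\delta>0$ and all $n\geq2$. By Theorem~\ref{thm:typical}, for $n\geq3$ this property is destroyed by suitable arbitrarily small perturbations of $K$.
\end{example}

\end{document}
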